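\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\cA{{\mathcal{A}}}
\def\fA{{\mathfrak{A}}}
\def\eps{{\varepsilon}}
\def\Prob{{\mathbb{P}}}
\def\EXP{{\mathbb{E}}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\tr{{\mathrm{tr}}}
\def\teta{{\widetilde\eta}}

\title[Conductivity and relaxation in disordered spin chains]
{Smoothness of the conductivity and relaxation without time averaging
in disordered quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for a finite range quantum spin chain whose couplings are all
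random, with a smooth law, the ac-conductivity measure and the dynamical
structure factor have $C^\infty$ densities away from zero frequency, at every
positive temperature. In such chains ergodicity implies return to equilibrium
without time averaging, and macroscopic oscillations die out by the golden rule
time. The proofs combine a rescaling of the couplings inside the light cone with
bounds on high derivatives of product densities.
\end{abstract}

\maketitle

\section{Introduction}

The ac-conductivity and the dynamical structure factor of a many-body system are
Fourier transforms of its time correlation functions. In physics they are treated
as functions of the frequency, but Bochner's theorem only provides measures.
Klein, Lenoble and M\"uller \cite{KLM}, who introduced the conductivity measure,
pointed out that the conductivity may fail to be a well defined function as long
as this measure is not known to be absolutely continuous. The same lack of
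regularity is responsible for the time averages in general theorems on
equilibration, since the Fourier transform of a continuous measure need not tend
to zero.
\\

We study this problem for disordered chains. Attach a copy of $\mathbb C^d$ to
each site of $\Z$. Let $\cA_I$ be the algebra of operators acting on a finite set
$I$, and let $\cA$ be the norm closure of the union of these algebras. Fix
$r\ge1$ and self-adjoint $h^1,\dots,h^m\in\cA_{[0,r]}$, and let $h^a_x$ be the
translate of $h^a$ by $x$. Consider the Hamiltonian
\begin{equation}\label{E:H}
H=\sum_{x\in\Z}\sum_{a=1}^m J_x^a\,h_x^a,\qquad J_x=\bar J+\sigma\xi_x\in\R^m,
\end{equation}
where $\bar J\in\R^m$, $0<\sigma\le1$, and the $\xi_x$ are independent with a
common density $q\in C_c^\infty(\R^m)$. Thus \eqref{E:H} is an arbitrarily weak
random perturbation of an arbitrary translation invariant finite range chain.
Examples are the Heisenberg and XXZ chains with random exchange, with or without
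random fields, and the Ising chain with random bonds, longitudinal fields and
transverse fields studied in \cite{Imbrie}. The Jordan--Wigner map adds lattice
fermions with random hopping, potential and interaction.

The Hamiltonian generates a dynamics $\tau_t=\tau^J_t$ on $\cA$. For
$0\le\beta<\infty$ we denote by $\omega=\omega_J$ its infinite volume Gibbs state
at inverse temperature $\beta$ (see Appendix~\ref{S:Gibbs}). Currents contain the
couplings, so by a {\em local observable} we mean a polynomial in finitely many
$J^a_x$ with coefficients in some $\cA_I$. We write $A_x$ for the translate of
$A$, in which both the spins and the couplings are shifted. Local observables are
dense in the algebra $\fA$ of continuous $\cA$-valued functions on the support of
the law of $J$, and $\tau_t$ acts on $\fA$ pointwise. The symbols $\Prob$ and
$\EXP$ refer to the disorder.
\\

For non-interacting particles, Bellissard and Hislop \cite{BH} showed that at
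strong disorder the current-current correlation measure has a density off the
diagonal; see also \cite{CGH}. For interacting fermions in a random medium the
conductivity measure was constructed by Bru and de Siqueira Pedra \cite{BP}. We
know of no proof of absolute continuity of this measure, or of the structure
factor, for a non-integrable chain. Non-rigorous predictions for both can be
found in \cite{MDH}.

The problem of equilibration times is surveyed in \cite{WOSE}. The ergodic
theorems of \cite{AD} involve averages in time. So do the bounds of \cite{ARG},
which in addition are effective only when the spectral measure is assumed to be
regular. Some clean chains never relax, because of many-body scars or dynamical
symmetries \cite{LCM,MBJ}. Lin, Chandran and Motrunich \cite{LCM} proved that
such oscillations survive a perturbation of size $\sigma$ at least up to times of
order $\sigma^{-1/2}$. They asked whether golden rule arguments, which predict
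the lifetime $\sigma^{-2}$, extend to this situation.
\\

In this paper we settle the regularity problem at nonzero frequencies for all the
chains \eqref{E:H}, and we remove the time averages. No assumption of
localization, weak interaction or high temperature is made. We treat arbitrary
initial states first and thermal equilibrium afterwards. Constants denoted by
$C,c$ may depend on $h^a,\bar J,q,\beta$, on the observables and on the orders of
the derivatives. They do not depend on $t$ or on the initial state, nor on
$\sigma$ unless we say that $\sigma$ is fixed.

\begin{theorem}\label{T:quench}
Let $A$ be a local observable and $k\ge0$. For every non-random state $\psi$ on
$\cA$ the function $F(t)=\EXP\,\psi(\tau_t(A))$ satisfies
\begin{equation}\label{E:main}
|F^{(k)}(t)|\le C\,(1+\sigma^2|t|)^{-k/2},\qquad t\in\R .
\end{equation}
\end{theorem}

\noindent Here are two consequences.

\begin{corollary}
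Every weak$^*$ limit point, as $t\to\infty$, of the states
$A\mapsto\EXP\,\psi(\tau_t(A))$ on $\fA$ is stationary.
\end{corollary}
\begin{proof}
For local $A$ and fixed $s$, \eqref{E:main} with $k=1$ gives $F(t+s)-F(t)\to0$.
Local observables are dense in $\fA$.
\end{proof}

Call a Schwartz function $g$ a {\em filter} if $\hat g(\nu)=\int g(s)e^{i\nu s}ds$
has compact support in $\R\setminus\{0\}$. The integral in \eqref{E:filter} below
measures the oscillations with frequencies of order $\lambda$ near time $t$.

\begin{corollary}\label{C:scars}
Let $\psi$ be translation invariant and $A$ local. For almost every $J$ the limit
$\mathsf m(t)=\lim_N\frac1N\sum_{x=1}^N\psi(\tau_t(A_x))$ exists for all $t$. For
every filter $g$ and $k\ge0$ there is $C$ such that
\begin{equation}\label{E:filter}
\bigg|\int g(s)\,\mathsf m(t+s/\lambda)\,ds\bigg|
\le C\,(1+\sigma^2\lambda^2|t|)^{-k/2},\qquad \lambda>0,\ t\in\R.
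\end{equation}
\end{corollary}
\begin{proof}
By Birkhoff's theorem $\mathsf m(t)=F(t)$ almost surely for all rational $t$. The
averages are Lipschitz in $t$ uniformly in $N$, so this holds for all $t$. Now
apply Theorem~\ref{T:quench} and Lemma~\ref{L:filter} below.
\end{proof}

Periodic states, such as the N\'eel state, are covered by grouping the sites into
blocks. So for these random perturbations the golden rule time
$(\sigma\lambda)^{-2}$ bounds from above the lifetime of every macroscopic
oscillation of frequency $\lambda$.
\\

We turn to equilibrium. For $A,B\in\fA$ the spectral theorem in the GNS
representation of $\omega_J$ gives a complex measure $\mu_J^{B,A}$, positive if
$B=A^*$, with
$$\omega_J(B\,\tau_t(A))=\int e^{i\nu t}\,\mu_J^{B,A}(d\nu).$$
For a local observable $A$ and a wave number $\kappa\in\R/2\pi\Z$, the
{\em dynamical structure factor} is the finite positive measure $S_\kappa$
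defined by
\begin{equation}\label{E:S}
G(\kappa,t):=\sum_{x\in\Z}e^{-i\kappa x}\,
\EXP\big[\omega(A_x^*\,\tau_t(A))-\omega(A_x^*)\,\omega(A)\big]
=\int e^{i\nu t}\,S_\kappa(d\nu).
\end{equation}

\begin{theorem}\label{T:smooth}
Let $0\le\beta<\infty$ and let $A$ be a local observable.

(a) On $\R\setminus\{0\}$ the measure $\EXP\,\mu_J^{A^*,A}$ has a $C^\infty$
density $\rho$, and for all $j\ge0$
$$|\rho^{(j)}(\nu)|\le C\,(\sigma|\nu|)^{-2j-2}.$$

(b) On $\R\setminus\{0\}$ the measure $S_\kappa$ has a density, which is a
$C^\infty$ function of $(\kappa,\nu)$.
\end{theorem}

When $A$ is the current of a conserved quantity (charge, spin or energy), Kubo's
formula defines the conductivity measure, up to a constant factor, as
$$\Sigma(d\nu)=\frac{1-e^{-\beta\nu}}{\nu}\,S_0(d\nu).$$

\begin{corollary}
The conductivity measure has a $C^\infty$ density on $\R\setminus\{0\}$. The
current correlation $G(0,t)$ converges to $S_0(\{0\})$ as $t\to\infty$.
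\end{corollary}
\begin{proof}
Use Theorem \ref{T:smooth}(b) and the Riemann--Lebesgue lemma.
\end{proof}

For a given sample $J$ the measure $\mu_J^{B,A}$ may have atoms. Wiener's theorem
says that the contribution of its continuous part tends to zero in the Ces\`aro
sense. It turns out that the average in time is not needed.

\begin{theorem}\label{T:rage}
Let $0\le\beta<\infty$ and $A,B\in\fA$. Then
$$\lim_{t\to\infty}\EXP\,\Big|\omega_J(B\,\tau_t(A))
-\sum_{\nu}\mu_J^{B,A}(\{\nu\})\,e^{i\nu t}\Big|^2=0 .$$
\end{theorem}

\begin{corollary}\label{C:return}
For $0<\beta<\infty$ the following are equivalent.

(i) (Ergodicity.) For almost every $J$ and all $A,B\in\cA$,
$$\frac1T\int_0^T\omega(B\,\tau_t(A))\,dt\to\omega(B)\,\omega(A)
\quad\text{as }T\to\infty .$$

(ii) (Return to equilibrium.) For all $A,B,B'\in\cA$,
$$\omega(B\,\tau_t(A)\,B')\to\omega(BB')\,\omega(A)
\quad\text{in }L^2(\Prob)\text{ as }t\to\infty .$$
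\end{corollary}
\begin{proof}
The Ces\`aro limit in (i) always exists, by the mean ergodic theorem. Since $\cA$
is separable, (ii) implies (i).

Assume (i). It says that $0$ is a simple eigenvalue of the Liouvillean, the
generator of the dynamics in the GNS representation. For a KMS state with
$\beta\ne0$ this implies that there are no other eigenvalues \cite{JP}. Hence
Theorem~\ref{T:rage} gives $\omega(B\tau_t(A))\to\omega(B)\omega(A)$ in
$L^2(\Prob)$ for all $A,B\in\fA$. Let $g_\eps$ be the centered Gaussian density
of variance $\eps$, and put
$$B'_\eps=\int g_\eps(s)\,\tau_s(B')\,ds,\qquad
Y=\int g_\eps(s+i\beta)\,\tau_s(B')\,ds=\tau_{-i\beta}(B'_\eps).$$
Both belong to $\fA$, and $B'_\eps\to B'$ in $\fA$ as $\eps\to0$. By the KMS
condition
$$\omega(B\tau_t(A)B'_\eps)=\omega(YB\,\tau_t(A))\to\omega(YB)\,\omega(A)
=\omega(BB'_\eps)\,\omega(A).$$
Letting $\eps\to0$ we get (ii).
\end{proof}

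The time scale $\sigma^{-2}$ in Theorem \ref{T:quench} cannot be shortened, even
for the random Heisenberg ferromagnet.

\begin{theorem}\label{T:sharp}
Let $d=2$, $m=1$, $\bar J=1$ and $h^1=1-\Pi$, where $\Pi$ exchanges the spins at
$0$ and $1$. Let $A$ be the lowering operator at $0$. For every $k\ge1$ there is
$c>0$ such that for all small $\sigma$ there is a state $\psi$ with
$|F^{(k)}(c\sigma^{-2})|\ge c$.
\end{theorem}

Dimension two is borderline for our method. There we can still exclude
oscillations with a non-random frequency.

\begin{theorem}\label{T:plane}
Consider \eqref{E:H} on $\Z^2$, with $h^a$ acting on $[0,r]^2$. Let $\psi$ be a
non-random state, $A,B$ non-random local observables, and $\nu\ne0$. If
$$X=\lim_{T\to\infty}\frac1T\int_0^Te^{-i\nu t}\,\psi(B\,\tau_t(A))\,dt$$
exists in probability, then $X=0$ almost surely. In particular, at $\beta=0$ the
measure $\EXP\,\mu_J^{A^*,A}$ has no atoms outside the origin.
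\end{theorem}

\begin{remark}
One cannot allow non-random couplings. Add a uniform field to the Heisenberg chain
with random exchange. Then the total spin precesses forever, and
Theorems~\ref{T:quench} and \ref{T:smooth}(b) fail. In particular our results do
not cover the random field Heisenberg chain with constant exchange, nor the model
of \cite{BP}, whose interaction is not random. The example $H=\sum J_xS^z_x$
shows that Theorem~\ref{T:smooth}(a) fails without the average over $J$, and that
an atom at $\nu=0$ may be present. We do not prove ergodicity of any chain.
Absolute continuity at zero temperature and in higher dimensions remains open.
\end{remark}

All the proofs but that of Theorem \ref{T:sharp} rest on one observation.
Changing $t$ to $t+s$ is the same as multiplying all couplings by $1+s/t$. Only
the $O(t)$ couplings in the light cone matter, and their joint law hardly changes
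if $|s|\ll\sigma\sqrt t$. Related arguments are known in other settings.
Mountford \cite{M} and Ram\'irez and Varadhan \cite{RV} speed up the Poisson
clocks of a one-dimensional particle system to show that its limit laws are
stationary. Czudek and Dolgopyat \cite{CD} use the independent holding times of a
lazy Markov chain to remove Ces\`aro averages and to bound time differences of
all orders. Proposition~\ref{P:product} is the counterpart of their estimate for
sums of geometric variables. Derivatives are moved onto the law of the disorder
in work on the density of states, for example in \cite{DKM}. Dimension two is
critical for the same reason as in the theorem of Aizenman and Wehr \cite{AW}.

\section{The proof of Theorem \ref{T:quench}}\label{S:quench}

Let $\Lambda_n=[-n,n]$. Let $H_n$ be the sum of the terms of \eqref{E:H} with
$[x,x+r]\subset\Lambda_n$, and let $\tau^n_t=\tau_t^{n,J}$ be its dynamics. Fix
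$M$ such that $\|\sum_aJ^a_xh^a_x\|\le M$ almost surely, for all $\sigma\le1$. We
use the Lieb--Robinson bound in the following form
(see \cite[\S6.2.1]{BR} and \cite{NSY}). There is $v=v(M,r)\ge1$ such that
\begin{equation}\label{E:LR}
\|\tau_t(X)-\tau^n_t(X)\|\le C_R\,\|X\|\,e^{v|t|-n},
\qquad X\in\cA_{\Lambda_R},\ n\ge R .
\end{equation}

The derivation $\delta=i[H,\,\cdot\,]$ maps local observables to local
observables, and $F^{(k)}(t)=\EXP\,\psi(\tau_t(\delta^kA))$. So $F^{(k)}$ is
bounded, and we may assume that $k\ge1$ and $|t|\ge1$. Choose $n_0$ so large that
$A,\delta A,\dots,\delta^kA$ involve only spins and couplings in
$\Lambda_{n_0-r}$. For $n\ge n_0$ put $F_n(t)=\EXP\,\psi(\tau^n_t(A))$. Then
$F_n^{(k)}(t)=\EXP\,\psi(\tau^n_t(\delta^kA))$, and \eqref{E:LR} gives
\begin{equation}\label{E:trunc}
|F^{(k)}(t)-F_n^{(k)}(t)|\le Ce^{v|t|-n}.
\end{equation}

Let $P_u$ be the joint density of $(e^uJ_x)_{x\in\Lambda_n}$. The Hamiltonian is
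linear in $J$, so $\tau^{n,J}_{e^ut}=\tau_t^{n,y}$ with $y=e^uJ$. Therefore
\begin{equation}\label{E:scale}
F_n(e^ut)=\int\psi\big(\tau_t^{n,y}(A(e^{-u}y))\big)\,P_u(y)\,dy .
\end{equation}
The integrand is smooth and compactly supported in $y$. Differentiate $j$ times
at $u=0$. The derivatives of $A(e^{-u}y)$ are bounded on the support of $P_0$,
and $\psi\circ\tau_t^{n,y}$ is a functional of norm one. The derivatives of $P_u$
are estimated in Proposition~\ref{P:product}. We obtain
$$|(t\partial_t)^jF_n(t)|\le C\,(\sqrt n/\sigma)^j .$$
Since $t^k\partial_t^k$ is a linear combination of the operators
$(t\partial_t)^j$ with $j\le k$,
\begin{equation}\label{E:finite}
|F_n^{(k)}(t)|\le C\bigg(\frac{\sqrt n}{\sigma|t|}\bigg)^k .
\end{equation}
Take $n=\lceil5v|t|\rceil+n_0$. Then \eqref{E:trunc} and \eqref{E:finite} give
$|F^{(k)}(t)|\le C(\sigma^2|t|)^{-k/2}$. Together with the boundedness of
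$F^{(k)}$ this proves the theorem.
\qed
\\

The next lemma translates \eqref{E:main} to the frequency side.

\begin{lemma}\label{L:filter}
Suppose that a smooth function $F$ satisfies \eqref{E:main} for all $k\ge0$. Then
for every filter $g$ and every $k$ the bound \eqref{E:filter} holds with $F$ in
place of $\mathsf m$.
\end{lemma}
\begin{proof}
If $\sigma^2\lambda^2|t|\le1$, use that $F$ is bounded. Otherwise write
$g=(-1)^kg_k^{(k)}$ with $g_k$ a Schwartz function, which is possible because
$\hat g$ vanishes near $0$. Then
$$\int g(s)F(t+s/\lambda)\,ds=\lambda^{-k}\int g_k(s)F^{(k)}(t+s/\lambda)\,ds .$$
The region $|s|\le\lambda|t|/2$ contributes at most
$C\lambda^{-k}(\sigma^2|t|)^{-k/2}$. The rest contributes at most
$C\lambda^{-k}(\lambda|t|)^{-k}\le C(\sigma^2\lambda^2|t|)^{-k}$.
\end{proof}

\section{The proof of Theorem \ref{T:smooth}}

The new difficulty is that the state depends on the couplings, so that rescaling
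them also changes the temperature. We show that this costs no more than the
change of the law of the disorder.

\begin{proposition}\label{P:thermal}
Let $A,B,B'$ be local observables, $k\ge0$, and
$$F(t)=\EXP\,\omega(B_x\,\tau_t(A)\,B').$$
Then \eqref{E:main} holds whenever $|x|\le4v|t|$, with $C$ independent of $x$.
\end{proposition}
\begin{proof}
As before we may assume that $k\ge1$ and $|t|\ge1$. Choose $n_0$ as in
Section~\ref{S:quench}, large enough for $B$ and $B'$ as well, and let
$n=\lceil5v|t|\rceil+n_0$. Then $B_x$ involves only spins and couplings in
$\Lambda_n$. Let
$$\varrho_J(\beta)=e^{-\beta H_{2n}}/\tr\,e^{-\beta H_{2n}},\qquad
F_n(s)=\EXP\,\tr\big[\varrho_J(\beta)\,B_x\,\tau^n_s(A)\,B'\big].$$
The operator $B_x\tau^n_t(\delta^kA)B'$ lies in $\cA_{\Lambda_n}$ and has norm at
most $C$. Hence \eqref{E:LR} and Proposition~\ref{P:gibbs}(b) give
\begin{equation}\label{E:trunc2}
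|F^{(k)}(t)-F_n^{(k)}(t)|\le Ce^{v|t|-n}+Ce^{-c\sqrt n}\le C|t|^{-k/2}.
\end{equation}

Let $P_u$ now be the joint density of $(e^uJ_z)_{z\in\Lambda_{2n}}$. For $y=e^uJ$
we have $\varrho_J(\beta)=\varrho_y(e^{-u}\beta)$. So the analogue of
\eqref{E:scale} is
\begin{equation}\label{E:scale2}
F_n(e^ut)=\int\tr\Big[\varrho_y(e^{-u}\beta)\,B_x(e^{-u}y)\,
\tau_t^{n,y}\big(A(e^{-u}y)\big)\,B'(e^{-u}y)\Big]P_u(y)\,dy .
\end{equation}
We claim that for $y$ in the support of $P_0$ the trace norm satisfies
\begin{equation}\label{E:beta}
\|\partial_\beta^j\varrho_y(\beta)\|_1\le Cn^{j/2}.
\end{equation}
Indeed, write $\varrho=\varrho_y(\beta)$, $\langle X\rangle=\tr(\varrho X)$ and
$\bar H=H_{2n}-\langle H_{2n}\rangle$. Then
$\varrho_y(\beta+s)=\varrho\,e^{-s\bar H}/\langle e^{-s\bar H}\rangle$. The
$j$-th derivative at $s=0$ is a fixed linear combination of the operators
$$\varrho\,\bar H^{j_0}\,\langle\bar H^{j_1}\rangle\cdots\langle\bar H^{j_l}\rangle,
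\qquad j_0+\dots+j_l=j .$$
Since $\varrho$ commutes with $\bar H$, H\"older's inequality bounds the trace
norm of each of them by $\langle\bar H^{2j}\rangle^{1/2}$. So \eqref{E:beta}
follows from Proposition~\ref{P:gibbs}(c).

Differentiate \eqref{E:scale2} at $u=0$. By \eqref{E:beta} and
Proposition~\ref{P:product}, $j$ derivatives falling on the state, on the
observables or on $P_u$ cost at most $C(\sqrt n/\sigma)^j$. Thus \eqref{E:finite}
holds again. Combining it with \eqref{E:trunc2} finishes the proof.
\end{proof}

\noindent\textbf{I. Local spectral measures.}
Let $\mu=\EXP\,\mu_J^{A^*,A}$. Its Fourier transform
$F(t)=\EXP\,\omega(A^*\tau_t(A))$ satisfies \eqref{E:main} for all $k$, by
Proposition~\ref{P:thermal} with $x=0$. Take a filter $g$ with $\hat g(\nu)=1$
for $\frac12\le|\nu|\le2$. Then
$$\int g(s)F(t+s/\lambda)\,ds=\int e^{i\nu t}\,\hat g(\nu/\lambda)\,\mu(d\nu).$$
By Lemma \ref{L:filter} and Fourier inversion, the measure
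$\hat g(\nu/\lambda)\mu(d\nu)$ has a smooth density whose $j$-th derivative is at
most
$$C\int|t|^j(1+\sigma^2\lambda^2|t|)^{-j-2}\,dt\le C(\sigma\lambda)^{-2j-2}.$$
Near $\nu=\pm\lambda$ this measure coincides with $\mu$, which proves (a).
\\

\noindent\textbf{II. The structure factor.}
Here $\sigma$ is fixed. Let $w(x,t)$ be the expectation in \eqref{E:S}. Since
$\omega$ is $\tau$-invariant, for every $k\ge0$
$$\partial_t^kw(x,t)=\EXP\big[\omega(A_x^*\,\tau_t(\delta^kA))
-\omega(A_x^*)\,\omega(\tau_t(\delta^kA))\big].$$
If $|x|>4v|t|$, we replace $\tau_t$ by $\tau^n_t$ with $n=\lfloor|x|/2\rfloor$.
Then \eqref{E:LR} and Proposition~\ref{P:gibbs}(a) give
\begin{equation}\label{E:outside}
|\partial_t^kw(x,t)|\le Ce^{-c\sqrt{|x|}} .
\end{equation}
So the series \eqref{E:S} converges with all its derivatives. Its sum is the
limit of the positive definite functions
$N^{-1}\EXP\,\omega(Q_N^*\tau_t(Q_N))$, where
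$Q_N=\sum_{x=1}^Ne^{i\kappa x}(A_x-\omega(A_x))$. Hence $S_\kappa$ exists, and
all its moments are finite.

If $|x|\le4v|t|$ and $k\ge1$, Proposition \ref{P:thermal} gives
$|\partial_t^kw(x,t)|\le C(1+|t|)^{-k/2}$. Summing over $x$ and using
\eqref{E:outside}, we get
$$|\partial_\kappa^l\partial_t^kG(\kappa,t)|\le C(1+|t|)^{l+1-k/2}.$$
The function $\partial_t^kG(\kappa,\cdot)$ is the Fourier transform of
$(i\nu)^kS_\kappa(d\nu)$. Taking $k=4l+6$ and inverting it, we see that this
measure has a density of class $C^l$ in $(\kappa,\nu)$. Since $l$ is arbitrary,
(b) follows.
\qed

\section{The proof of Theorem \ref{T:rage}}

The expression under the modulus is the Fourier transform of the continuous part
of $\mu_J^{B,A}$. It is bilinear in $(B,A)$ and bounded by $\|A\|\|B\|$. By
density and polarization we may therefore assume that $A$ is local and $B=A^*$.
Write $\mu_J=\mu_J^{A^*,A}$, let $\mu_J^c$ be its continuous part, and let
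$\check\mu$ denote the reflection of a measure $\mu$. The function
$(J,\nu)\mapsto\mu_J(\{\nu\})$ is upper semicontinuous, so $\mu^c_J$ is
measurable in $J$. Define finite positive measures
$$\theta=\EXP\,[\mu_J*\check\mu_J],\qquad
\theta^c=\EXP\,[\mu^c_J*\check\mu^c_J]\le\theta .$$
We have to show that the Fourier transform of $\theta^c$ tends to zero.

Consider two copies of the chain with the same couplings. The result is again a
chain of the form \eqref{E:H}, with $\mathbb C^d\otimes\mathbb C^d$ at each site
and with $h^a\otimes1+1\otimes h^a$ in place of $h^a$. Its dynamics is
$\tau\otimes\tau$ and its Gibbs state is $\omega\otimes\omega$. Moreover
\begin{align*}
\int e^{i\nu t}\,\theta(d\nu)&=\EXP\,|\omega(A^*\tau_t(A))|^2\\
&=\EXP\,(\omega\otimes\omega)\Big((A^*\otimes1)\,
(\tau_t\otimes\tau_t)(A\otimes A^*)\,(1\otimes A)\Big).
\end{align*}
By Proposition \ref{P:thermal} for the doubled chain, this function satisfies
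\eqref{E:main} for all $k$. As in Part I of the previous section, $\theta$ is
absolutely continuous on $\R\setminus\{0\}$. Hence so is $\theta^c$. Also
$\theta^c(\{0\})=0$, because $\mu_J^c$ has no atoms. Thus $\theta^c$ is
absolutely continuous on the whole line, and the Riemann--Lebesgue lemma applies.
\qed

\section{Long-lived oscillations}

This section contains the proof of Theorem \ref{T:sharp}. Let $\sigma$ be so
small that $\frac12\le J_x\le2$. The Hamiltonian annihilates the vector
$|\emptyset\rangle$ with all spins down. On the vectors $|\phi\rangle$ with one
spin up, $\phi\in\ell^2(\Z)$, it acts as
$$(L\phi)(x)=J_x(\phi(x)-\phi(x+1))+J_{x-1}(\phi(x)-\phi(x-1)),\qquad\|L\|\le8.$$
If $\|\phi\|=1$ and $\psi$ is the state given by the vector
$(|\emptyset\rangle+|\phi\rangle)/\sqrt2$, then
$F(t)=\frac12\EXP\,(e^{-itL}\phi)(0)$.

Let $\hat J=1/\EXP(1/J_0)$. Let $L_0$ be the operator $L$ with all couplings
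equal to $\hat J$, and let $E(\kappa)=2\hat J(1-\cos\kappa)$ be its symbol. Fix a
smooth $f\ge0$ supported in $(\pi/3,2\pi/3)$ with
$\int f^2\frac{d\kappa}{2\pi}=1$. Put $T=c\sigma^{-2}$ and
$$\phi_t(x)=\int f(\kappa)\,e^{i\kappa x-i(t-T)E(\kappa)}\,\frac{d\kappa}{2\pi}.$$
We take $\phi=\phi_0$. Since $E\ge\frac12$ on the support of $f$, we have
$(L_0^k\phi_T)(0)\ge2^{-k}\int f\frac{d\kappa}{2\pi}$. Since
$\|L-L_0\|\le C\sigma$,
$$\big|2F^{(k)}(T)-(-i)^k(L_0^k\phi_T)(0)\big|
\le8^k\,\EXP\|e^{-iTL}\phi_0-\phi_T\|+C\sigma .$$
So the theorem follows, with $c$ small, once we show that
\begin{equation}\label{E:packet}
\EXP\|e^{-iTL}\phi_0-\phi_T\|\le2(e^{Cc}-1)^{1/2}+o(1),\qquad\sigma\to0,
\end{equation}
where $C$ does not depend on $c$.

Let $N=\lceil70T\rceil$ and replace $J_x$ by $\hat J$ outside $[-N,N)$. This
changes $e^{-iTL}\phi_0$ by $o(1)$. Indeed, $\phi_0=e^{iTL_0}\phi_T$. Up to
errors $o(1)$ we may restrict $\phi_T$ to $[-T,T]$ and replace both exponentials
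by their Taylor polynomials of degree $\lceil30T\rceil$. The result does not
involve the modified couplings.

For the modified operator let $u_\kappa$ be the solution of $Lu=E(\kappa)u$ which
equals $e^{i\kappa x}$ for $x\le-N$. For $x\ge N$ it has the form
$a(\kappa)e^{i\kappa x}+b(\kappa)e^{-i\kappa x}$, with $a,b$ smooth on the
support of $f$. In terms of $w(x)=J_x(u(x+1)-u(x))$ the equation reads
$$u(x+1)=u(x)+w(x)/J_x,\qquad w(x+1)=w(x)-E(\kappa)\,u(x+1).$$
The transfer matrices $M_x$ of this system are independent and affine in $1/J_x$.
Hence $\EXP M_x=\hat M$ is the transfer matrix of $L_0$, and
$\EXP\,u_\kappa(x)=e^{i\kappa x}$. The eigenvalues of $\hat M$ are
$e^{\pm i\kappa}$. Use its eigenvectors $(1,\hat J(e^{\pm i\kappa}-1))$ as an
orthonormal basis. Then $\hat M$ is unitary and $\|M_x-\hat M\|\le C\sigma$,
uniformly on the support of $f$. So for every vector $z$
$$\EXP|M_xz|^2=|z|^2+\EXP|(M_x-\hat M)z|^2\le(1+C\sigma^2)|z|^2 .$$
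It follows that $\EXP|a(\kappa)|^2\le(1+C\sigma^2)^{2N}\le e^{Cc}$.

Define $\Phi_t$ by the same formula as $\phi_t$, with $u_\kappa(x)$ in place of
$e^{i\kappa x}$. Then $\Phi_t\in\ell^2$, $\Phi_t=e^{-itL}\Phi_0$ and
$\EXP\,\Phi_t=\phi_t$. We compute the constant $\|\Phi_t\|$ by letting
$t\to+\infty$. The values on $[-N,N]$ tend to zero. Since $E'>0$ on the support
of $f$, the free packets with amplitudes $f$ and $fa$ move to the right and the
one with amplitude $fb$ moves to the left. By non-stationary phase only the
packet with amplitude $fa$ remains in the half-line where it contributes. Thus
$\|\Phi_t\|^2=\int f^2|a|^2\frac{d\kappa}{2\pi}$, and for all $t$
$$\EXP\|\Phi_t-\phi_t\|^2=\EXP\|\Phi_t\|^2-1\le e^{Cc}-1 .$$
Finally $e^{-iTL}\phi_0-\phi_T=e^{-iTL}(\phi_0-\Phi_0)+(\Phi_T-\phi_T)$, which
gives \eqref{E:packet}.
\qed

\section{The proof of Theorem \ref{T:plane}}

Let $X_T(J)=\int_0^1e^{-i\nu Ts}\psi(B\tau^J_{Ts}(A))\,ds$. These variables are
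uniformly bounded, so $X_T\to X$ in $L^1(\Prob)$. Put $T'=T-2\pi/\nu$ and
$e^u=T'/T$, so that $u=O(1/T)$. Then
\begin{align*}
X_T(e^uJ)&=\int_0^1e^{-2\pi is}\,e^{-i\nu T's}\,\psi(B\tau^J_{T's}(A))\,ds\\
&=X_{T'}(J)+2\pi i\int_0^1e^{-2\pi is}\,s\,X_{sT'}(J)\,ds .
\end{align*}
Since $2\pi i\int_0^1se^{-2\pi is}ds=-1$, we get $X_T(e^uJ)\to0$ in $L^1(\Prob)$.

By the Lieb--Robinson bound on $\Z^2$ \cite{NSY}, $X_T$ is uniformly within
$o(1)$ of a function $X_T'$ of the $N=O(T^2)$ couplings in a box of side
comparable to $T$. This holds both for $J$ and for $e^uJ$. Let $P_u$ be the
density of these couplings multiplied by $e^u$. Fix $\eps,\gamma>0$ and let
$U_T=\{|X_T'|>\eps/2\}$. We have shown that $\int_{U_T}P_u\to0$. Choose an event
$\Gamma$ which depends on finitely many couplings and differs from
$\{|X|>\eps\}$ by a set of probability less than $\gamma$. Then
$\limsup\Prob(\Gamma\setminus U_T)\le\gamma$. Splitting $\Gamma$ according to
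$U_T$ and using the Cauchy--Schwarz inequality, we get
$$\limsup_{T\to\infty}\int_\Gamma\sqrt{P_0P_u}\le\sqrt\gamma .$$
On the other hand, this integral factorizes. The couplings on which $\Gamma$
depends contribute $\Prob(\Gamma)+o(1)$. By \eqref{E:hellinger} the others
contribute at least $(1-Cu^2)^N\ge c$. Here $\sigma$ and $\nu$ are fixed, and
$c>0$ does not depend on $\Gamma$. Therefore
$c\,(\Prob(|X|>\eps)-\gamma)\le\sqrt\gamma$. Letting $\gamma\to0$ and then
$\eps\to0$ we obtain $X=0$.

At $\beta=0$ the Gibbs state is the trace, which is not random. For $B=A^*$ the
limit $X$ then exists and equals $\mu_J^{A^*,A}(\{\nu\})$. This gives the last
assertion.
\qed

\appendix
\section{Derivatives of product densities}

Let $p(y)=\sigma^{-m}q((y-\bar J)/\sigma)$ be the density of $J_0$, and let
$p_u(y)=e^{-mu}p(e^{-u}y)$ be the density of $e^uJ_0$. Since $q\ge0$ has bounded
second derivatives, $|\nabla q|^2\le Cq$. In particular $\sqrt p$ is Lipschitz
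with compact support, so for fixed $\sigma$ and $|u|\le1$
\begin{equation}\label{E:hellinger}
\int\sqrt{p\,p_u}=1-\tfrac12\|\sqrt p-\sqrt{p_u}\|_2^2\ge1-Cu^2 .
\end{equation}

\begin{proposition}\label{P:product}
Let $P_u(y)=\prod_{x=1}^Np_u(y_x)$. For every $k$ there is $C$, independent of
$N$ and $\sigma$, such that
$$\big\|\partial_u^kP_u|_{u=0}\big\|_{L^1}\le C\,(\sqrt N/\sigma)^k .$$
\end{proposition}
\begin{proof}
We have $\partial_u^jp_u|_{u=0}=D^jp$, where $Df=-\mathrm{div}(yf)$. In the
variable $\xi=(y-\bar J)/\sigma$ the operator $\sigma D$ has bounded coefficients
on the support of $q$. Hence $\|D^jp\|_1\le C\sigma^{-j}$. The function $Dp$
vanishes where $p$ does, so $Dp=sp$ for some function $s$. We have $\int sp=0$,
and $|\nabla q|^2\le Cq$ gives $\int s^2p\le C\sigma^{-2}$.

By the Leibniz rule
$$\partial_u^kP_u|_{u=0}=\sum_{\pi:\{1,\dots,k\}\to\{1,\dots,N\}}\
\prod_{x=1}^ND^{|\pi^{-1}(x)|}p(y_x).$$
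Group the maps $\pi$ according to the partition of $\{1,\dots,k\}$ into their
fibers. Consider a partition with $a$ singletons and $b$ larger blocks, so that
$a+2b\le k$. The images of the larger blocks can be chosen in at most $N^b$ ways.
The corresponding factors have a product of $L^1$ norm at most
$C\sigma^{-(k-a)}$. In the remaining variables, the sum over the images of the
singletons equals
$$\Big(\prod_xp(y_x)\Big)
\sum_{x_1,\dots,x_a\ \mathrm{distinct}}s(y_{x_1})\cdots s(y_{x_a}).$$
Products over different sets $\{x_1,\dots,x_a\}$ are orthogonal with respect to
$\prod p$. By the Cauchy--Schwarz inequality the $L^1$ norm of this expression is
at most $(a!\,N^a)^{1/2}(C/\sigma)^a$. So the partition contributes at most
$CN^{b+a/2}\sigma^{-k}\le CN^{k/2}\sigma^{-k}$.
\end{proof}

\section{Gibbs states of inhomogeneous chains}\label{S:Gibbs}

By a {\em chain} on a finite interval $I$ we mean a sum $K=\sum_xk_x$ over the
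$x$ with $[x,x+r]\subset I$, where $k_x\in\cA_{[x,x+r]}$ is self-adjoint and
$\|k_x\|\le M$. Its Gibbs state at inverse temperature $\beta$ is denoted by
$\langle\cdot\rangle_K$. To {\em cut} the chain at $z$ is to delete the terms
with $z-r<x\le z$. The Gibbs state of the resulting chain is a product across the
bond $(z,z+1)$. All constants in this appendix are uniform over chains with given
$\beta,M,r$.

The decay of correlations proved below goes back to Araki \cite{A} in the
translation invariant case; see \cite{KK} for general chains. We include a short
proof of the uniform form that we need. It relies on quantum belief propagation,
due to Hastings \cite{H}; see \cite{CMTW} for a detailed treatment.

\begin{lemma}[\cite{H,CMTW}]\label{L:qbp}
Let $K'$ be obtained from $K$ by a cut at $z$, and let $b\ge r$. There are
operators $\eta\in\cA_I$ and $\teta\in\cA_{I\cap(z-b,z+b]}$ such that
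$$e^{-\beta K}=\eta\,e^{-\beta K'}\eta^*,\qquad
\|\eta^{\pm1}\|,\ \|\teta^{\,\pm1}\|\le C_0,\qquad
\|\eta-\teta\|\le C_0e^{-c_0b}.$$
\end{lemma}
\begin{proof}
We may assume $\beta>0$. Let $V=K-K'$ and $K_s=K'+sV$. The function
$\tanh(\beta\nu/2)/(\beta\nu/2)$ is the Fourier transform of the probability
density $f(t)=\frac{2}{\pi\beta}\log\coth\frac{\pi|t|}{2\beta}$, which has
exponential tails. Put $\Psi_s=\int f(t)e^{itK_s}Ve^{-itK_s}dt$. In an eigenbasis
of $K_s$ one checks that
$$\partial_se^{-\beta K_s}
=-\tfrac\beta2\big(\Psi_se^{-\beta K_s}+e^{-\beta K_s}\Psi_s\big).$$
So we can take $\eta=\eta_1$, where $\partial_s\eta_s=-\frac\beta2\Psi_s\eta_s$
and $\eta_0=1$. Define $\teta$ in the same way, keeping only the terms of $K_s$
inside $(z-b,z+b]$. Both versions of $\Psi_s$ have norm at most $rM$, and by the
Lieb--Robinson bound they differ by $O(e^{-c_0b})$. Gronwall's inequality gives
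the claim.
\end{proof}

\begin{proposition}\label{P:gibbs}
Let $K$ be a chain on $I$.

(a) If $X$ acts on $I\cap(-\infty,a]$ and $Y$ acts on $I\cap(a+\ell,\infty)$,
then
$$|\langle XY\rangle_K-\langle X\rangle_K\langle Y\rangle_K|
\le C\|X\|\|Y\|e^{-c\sqrt\ell}.$$

(b) Let $I\supset\Lambda_{2n}$, and let $K_{2n}$ consist of the terms of $K$
inside $\Lambda_{2n}$. Then
$$|\langle X\rangle_K-\langle X\rangle_{K_{2n}}|\le C\|X\|e^{-c\sqrt n},
\qquad X\in\cA_{\Lambda_n}.$$

(c) $\big\langle(K-\langle K\rangle_K)^{2j}\big\rangle_K\le C_j|I|^j$ for every
$j\ge1$.
\end{proposition}

By (b), the Gibbs states of \eqref{E:H} on intervals increasing to $\Z$ converge,
uniformly in $J$, to a state $\omega_J$ which does not depend on the choice of
the intervals. It is continuous in $J$ and covariant under translations, and it
inherits the bounds (a) and (b). As a limit of Gibbs states it is
$\tau$-invariant and satisfies the KMS condition \cite[\S6.2.2]{BR}.

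\begin{proof}
(a) We may assume that $0\le X,Y\le1$, that $\ell$ is large and that
$(a,a+\ell]\subset I$. Let $b=\lfloor\sqrt\ell\rfloor$ and
$N=\lfloor\gamma b\rfloor$, where $\gamma\le\frac12$ is a small constant. Cut the
chain successively at $z_i=a+(2i-1)b$, $i=1,\dots,N$. The windows $(z_i-b,z_i+b]$
are disjoint and lie in $(a,a+\ell]$. Let $\langle\cdot\rangle_0$ be the Gibbs
state after all the cuts. Let $\eta_i,\teta_i$ be given by Lemma~\ref{L:qbp} at
the $i$-th step, and put $W_i=\teta_i^*\teta_i$. For $Z\in\{X,Y,XY\}$ we have
$$\langle Z\rangle_K
=\frac{\langle\eta_N^*\cdots\eta_1^*\,Z\,\eta_1\cdots\eta_N\rangle_0}
{\langle\eta_N^*\cdots\eta_1^*\,\eta_1\cdots\eta_N\rangle_0}
=\frac{\langle Z\,W_1\cdots W_N\rangle_0}{\langle W_1\cdots W_N\rangle_0}
+O(NC_0^{4N}e^{-c_0b}),$$
because both denominators are at least $C_0^{-2N}$. For small $\gamma$ the error
is $O(e^{-c_0b/2})$.

The operators $X,Y,W_1,\dots,W_N$ commute, and $w\le W_i\le w^{-1}$ with
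$w=C_0^{-2}$. For $S\subset\{1,\dots,N\}$ let
$$m_S(Z)=w^{N-|S|}\Big\langle Z\prod_{i\in S}(W_i-w)\Big\rangle_0 .$$
Then $0\le m_S(Z)\le m_S(1)$ and
$\sum_Sm_S(Z)=\langle ZW_1\cdots W_N\rangle_0$. Thus we need to compare
$$\sum_{S,S'}m_S(XY)\,m_{S'}(1)\quad\text{and}\quad
\sum_{S,S'}m_S(X)\,m_{S'}(Y).$$
Suppose that some index lies in neither $S$ nor $S'$, and let $i$ be the smallest
one. Then $m_S$ and $m_{S'}$ both factorize at $z_i$. Exchanging the parts of $S$
and $S'$ to the right of $i$ is an involution, and it matches the corresponding
terms of the two sums. Hence the sums differ by at most
\begin{align*}
\sum_{S\cup S'=\{1,\dots,N\}}m_S(1)\,m_{S'}(1)
&=\Big\langle\prod_{i=1}^N(W_i\otimes W_i-w^2)\Big\rangle_{0\otimes0}\\
&\le(1-w^4)^N\langle W_1\cdots W_N\rangle_0^2 .
\end{align*}
Since $N\ge c\sqrt\ell$, (a) follows.

(b) We may assume that $n$ is large. Cut the chain at $2n$ and apply
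Lemma~\ref{L:qbp} with $b=\lfloor n/2\rfloor$. Then $\teta$ commutes with $X$, so
$$\langle X\rangle_K
=\frac{\langle X\,\teta^*\teta\rangle_{K'}}{\langle\teta^*\teta\rangle_{K'}}
+O(\|X\|e^{-c_0b})=\langle X\rangle_{K'}+O(\|X\|e^{-c\sqrt n})$$
by (a). A second cut at $-2n-1$ decouples $\Lambda_{2n}$ and is treated in the
same way.

(c) Let $\bar k_x=k_x-\langle k_x\rangle_K$. The moment is the sum of
$\langle\bar k_{x_1}\cdots\bar k_{x_{2j}}\rangle_K$ over all tuples. For a tuple
let $\ell=\max_i\min_{i'\ne i}|x_i-x_{i'}|$, and let $i$ attain the maximum. If
$\ell>r$, the product can be rearranged as $X\,\bar k_{x_i}Y$, where $X$ and $Y$
collect the factors to the left and to the right of $x_i$. Applying (a) twice and
using $\langle\bar k_{x_i}\rangle_K=0$, we bound its expectation by
$C_je^{-c\sqrt\ell}$. For $\ell\le r$ this bound is trivial. Joining points at
distance at most $\ell$ splits the tuple into at most $j$ clusters. So there are
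at most $C_j|I|^j(\ell+1)^{2j}$ tuples with a given $\ell$. Summing over $\ell$
proves (c).
\end{proof}

\end{document}
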